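\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\diff}{diff}

\title{A short proof of the forest theorem for spanning
Alon--Tarsi subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of arcs of a digraph $D$ is an AT-obstruction set if $D-S$ is
an Alon--Tarsi digraph. Deng and Zhu proved that some AT-obstruction set
of minimum size is a forest, and that the arcs of an inclusion-minimal
one can be given arbitrary directions by a reorientation of $D$ that
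preserves all out-degrees. This paper gives short, self-contained proofs
of both theorems. The forest is built by adding one pendant arc at a
time. This is possible because the forest can always be chosen to miss a
prescribed vertex, which we show by computing one coefficient of a
derivative of the graph polynomial in two ways. As a consequence, if $G$
has an orientation $D$ with $|F(v)|\le d_D^+(v)$ for all $v$, with
equality at no more than two vertices, then $G$ has an $F$-avoiding
orientation.
\end{abstract}

\section{Introduction and notation}

We consider finite graphs and digraphs, which may have parallel edges
but have no loops. The underlying graph of a digraph $D$ is denoted by
$\underline D$, and an arc with tail $u$ and head $w$ is written
$u\to w$. A subset $S$ of the arc set $A(D)$ is identified with the
spanning subdigraph that it forms, and is called a \emph{forest} if
$\underline S$ has no cycle, where a pair of parallel edges counts as a
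cycle. We say that $S$ \emph{misses} a vertex $r$ if no arc of $S$ is
incident with $r$. Addition and deletion of arcs are written with $+$
and $-$.

\begin{definition}
Call $B\subseteq A(D)$ \emph{Eulerian} if each vertex has equal
in-degree and out-degree in $B$, and let $\diff(D)$ be the sum of
$(-1)^{|B|}$ over all Eulerian $B\subseteq A(D)$. If this sum is
nonzero, then $D$ is an \emph{AT-digraph}, or an \emph{AT-orientation}
of $\underline D$.
\end{definition}

These digraphs come from the work of Alon and Tarsi~\cite{AT}, who
showed that the underlying graph of an AT-digraph $D$ can be properly
coloured from any lists of sizes $d_D^+(v)+1$. Deng and Zhu~\cite{DZ}
studied which arcs must be deleted from an arbitrary digraph to make it
an AT-digraph.

\begin{definition}[\cite{DZ}]
A set $S\subseteq A(D)$ with $\diff(D-S)\ne0$ is an
\emph{AT-obstruction set} of $D$; for example, $A(D)$ is one. The least
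size of such a set is $\kappa(D)$, and those of this size are
\emph{minimum}. An AT-obstruction set that contains no other is
\emph{inclusion-minimal}.
\end{definition}

The purpose of this paper is to give simpler proofs of the two main
results of~\cite{DZ}.

\begin{theorem}[Deng and Zhu]\label{thm:forest}
For any digraph $D$, at least one of the minimum AT-obstruction sets of
$D$ is a forest.
\end{theorem}

\begin{theorem}[Deng and Zhu]\label{thm:reorient}
Suppose $S$ is an inclusion-minimal AT-obstruction set of $D$ and $S'$
is any orientation of $\underline S$. Then $\underline D$ has an
orientation $D'$ that contains $S'$ and has the same out-degree as $D$
at each vertex, such that $S'$ is an inclusion-minimal AT-obstruction
set of $D'$ and $|\diff(D'-S')|=|\diff(D-S)|$.
\end{theorem}

Our proof shows in addition that the forest in Theorem~\ref{thm:forest}
can be chosen to miss any given vertex. This yields the following
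sharper form of \cite[Corollary~3]{DZ}.

\begin{corollary}\label{cor:loss}
Let $r$ and $s$ be vertices of a digraph $D$. Some orientation $D'$ of
$\underline D$ with the same out-degrees as $D$ has a spanning
AT-subdigraph $H$ such that $d_H^+(v)\ge d_D^+(v)-1$ for all $v$, and
$d_H^+(v)=d_D^+(v)$ for $v\in\{r,s\}$.
\end{corollary}

These results apply to orientations with forbidden out-degrees. Suppose
each vertex $v$ of a graph $G$ is given a finite set $F(v)$ of integers.
An orientation of $G$ is \emph{$F$-avoiding} if no vertex $v$ has its
out-degree in $F(v)$. Akbari, Dalirrooyfard, Ehsani, Ozeki and
Sherkati~\cite{ADEOS} conjectured that one exists whenever $G$ has an
orientation $D$ with $|F(v)|\le d_D^+(v)-1$ for all $v$. Bradshaw et
al.~\cite{BCMMW} proved this with $\frac23d_D^+(v)-1$ as the bound, and
Deng and Zhu derived the full conjecture from Theorems~\ref{thm:forest}
and~\ref{thm:reorient}. Wu and Yang \cite[Theorem~1.6]{WY} later showed
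that one vertex may have $|F(v)|=d_D^+(v)$. Their route does not pass
through minimum AT-obstruction sets, but through a general theorem on
permanents, which they prove with twisted differential forms.
Corollary~\ref{cor:loss} allows two exceptional vertices.

\begin{corollary}\label{cor:avoid}
Let $D$ be an orientation of $G$ and let $r,s\in V(G)$. If
$|F(v)|\le d_D^+(v)$ for $v\in\{r,s\}$ and
$|F(v)|\le\max\{0,d_D^+(v)-1\}$ for all other $v$, then $G$ has an
$F$-avoiding orientation.
\end{corollary}

Three exceptional vertices cannot be allowed, as is shown by a directed
triangle with $F(v)=\{1\}$ for all $v$.

The proof of Theorem~\ref{thm:forest} in~\cite{DZ}, which is the only
earlier one known to us, takes a minimum AT-obstruction set $S$ of
maximum rank. If $S$ has a cycle, then identities for cuts and cycles
are summed with weights over a whole family of forests, and the result
is regrouped by unicyclic subgraphs into a sum of squares. We keep from
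that proof the idea of comparing an extremal set $S$ with the sets
$S+f-e$. What is new is the extremal choice: we minimize the tree
containing a given vertex. Every unwanted term then vanishes separately,
so one relation for one forest is enough. This relation could also be
assembled from the cut and cycle identities of~\cite{DZ}; we obtain it
directly from the product rule for an Euler operator. Such operators are
a familiar tool for hyperplane arrangements (see, e.g.,~\cite{Walther}),
and \cite[Lemma~3.2]{WY} makes a related exchange, from independent sets
that span a given linear form to sets that do not. The proofs of
Theorems~\ref{thm:forest} and~\ref{thm:reorient} below rely on no cited
result.

Take a variable $x_v$ for each vertex $v$. For an arc $e=u\to w$ put
$P_e=x_u-x_w$, and for a digraph $K$ put
\[
 P_K=\prod_{e\in A(K)}P_e,\qquad x^K=\prod_v x_v^{d_K^+(v)}.
\]
Thus $P_K$ is the graph polynomial, and reorienting $K$ changes at most
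its sign. We write $[m]P$ for the coefficient of a monomial $m$ in $P$.
Monomials may have negative exponents, so that $[m/m']P=[m](m'P)$ always
holds. In the expansion of $P_K/x^K=\prod_{u\to w}(1-x_w/x_u)$, the term
indexed by $B\subseteq A(K)$ has sign $(-1)^{|B|}$, and is constant
exactly when $B$ is Eulerian. This is the formula of Alon and
Tarsi~\cite{AT}:
\begin{equation}\label{eq:AT}
 \diff(K)=[x^K]P_K.
\end{equation}

\section{Reorienting an obstruction set}

By~\eqref{eq:AT}, $\diff(D-S)$ is the coefficient of $x^D/x^S$ in
$P_{D-S}$. The next lemma says that under a minimality assumption the
directions on $S$ do not matter here. It applies to every set of
$\kappa(D)$ arcs, and to every subset of an inclusion-minimal
AT-obstruction set.

\begin{lemma}[Reorientation]\label{lem:coefficient}
Let $S\subseteq A(D)$, and suppose $\diff(D-R)=0$ for all
$R\subsetneq S$. Then every orientation $S'$ of $\underline S$ satisfies
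\[
 [x^D/x^{S'}]P_{D-S}=\diff(D-S).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the set of arcs of $S$ that are reversed in $S'$. An arc
$e=u\to w$ of $Q$ contributes the factor $x_w=x_u-P_e$ to $x^{S'}$.
Expanding these factors gives
\[
 x^{S'}P_{D-S}=\sum_{L\subseteq Q}(-1)^{|L|}\,x^{S-L}P_{D-(S-L)}.
\]
By~\eqref{eq:AT}, the coefficient of $x^D$ in $x^{S-L}P_{D-(S-L)}$ is
$\diff(D-(S-L))$, and this is zero for $L\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reorient}]
By Lemma~\ref{lem:coefficient}, the monomial $x^D/x^{S'}$ occurs in
$P_{D-S}$. It arises by choosing one end of each arc of $D-S$, so it
equals $x^H$ for some orientation $H$ of $\underline{D-S}$. Let
$D'=H+S'$. Then $x^{D'}=x^D$, so the out-degrees agree. If
$R\subseteq S$ and $R'$ is the corresponding subset of $S'$,
then~\eqref{eq:AT} and Lemma~\ref{lem:coefficient}, applied to $R$, give
\[
 \diff(D'-R')=\pm[x^D/x^{R'}]P_{D-R}=\pm\diff(D-R).
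\]
The cases $R=S$ and $R\subsetneq S$ give the remaining assertions.
\end{proof}

\section{Minimum AT-obstruction forests missing a vertex}

A \emph{minimum AT-obstruction forest} is a minimum AT-obstruction set
that is a forest.

\begin{lemma}[Vertex isolation]\label{lem:isolate}
If $D$ has a minimum AT-obstruction forest, then for each vertex $r$ it
has one that misses $r$.
\end{lemma}

\begin{proof}
Choose a minimum AT-obstruction forest $S$ in which the tree $T$
containing $r$ has as few vertices as possible. Put $U=V(T)$,
$P=P_{D-S}$ and $a=\diff(D-S)\ne0$. We show that $|U|=1$.

For $u\in U$, obtain $S_u$ from $S$ by directing all edges of $T$
towards $u$. In $S_u$, the vertex $u$ has out-degree $0$ and the other
vertices of $U$ have out-degree $1$. So if $m=x^D/x^{S_r}$, then
$x^D/x^{S_u}=mx_u/x_r$, and Lemma~\ref{lem:coefficient} gives
\begin{equation}\label{eq:roots}
 [m]P=[mx_u/x_r]P=a\qquad(u\in U).
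\end{equation}
We compute $[m]\Theta P$ in two ways, where
\[
 \Theta=\sum_{u\in U\setminus\{r\}}(x_u-x_r)\frac{\partial}{\partial x_u}.
\]

Let $u\in U\setminus\{r\}$, and let $b$ be the exponent of $x_u$ in $m$.
By~\eqref{eq:roots}, the coefficient of $m$ is $ba$ in
$x_u\,\partial P/\partial x_u$ and $(b+1)a$ in
$x_r\,\partial P/\partial x_u$. Subtracting and summing over $u$, we get
\begin{equation}\label{eq:first}
 [m]\Theta P=-(|U|-1)\,a.
\end{equation}

On the other hand, the product rule gives
\[
 \Theta P=\sum_{f\in A(D-S)}(\Theta P_f)\,P_{D-S-f},
\]
and we have $\Theta x_u=x_u-x_r$ for $u\in U$ and $\Theta x_w=0$ for
$w\notin U$. Hence the term indexed by $f$ is $0$ if $f$ has no end in
$U$, and is $P$ if $f$ has both ends in $U$.

Suppose $f$ has exactly one end $u$ in $U$. Writing $x_u-x_r$ as a
telescoping sum along the path from $u$ to $r$ in $T$, we see that the
term indexed by $f$ is
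\[
 \pm(x_u-x_r)P_{D-S-f}=\sum_e\pm P_{D-(S+f-e)},
\]
where $e$ runs over the arcs of this path (there are none if $u=r$). Fix
such an arc $e$, and let $T_r$ and $T_u$ be the components of $T-e$
containing $r$ and $u$. As $f$ joins $T_u$ to a tree of $S$ other than
$T$, the set $S+f-e$ is a forest with $\kappa(D)$ arcs in which the tree
containing $r$ is $T_r$. By the choice of $S$, it is not an
AT-obstruction set. Now direct $T_r$ towards $r$, direct $T_u$ towards
$u$, and direct $f$ away from $u$. This turns $S+f-e$ into a digraph
with the same out-degrees as $S_r$, so Lemma~\ref{lem:coefficient} gives
\[
 [m]P_{D-(S+f-e)}=\diff(D-(S+f-e))=0.
\]

It follows that $[m]\Theta P=ta$, where $t\ge0$ is the number of arcs of
$D-S$ with both ends in $U$. Since $a\ne0$, comparison
with~\eqref{eq:first} gives $|U|=1-t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We use induction on $\kappa(D)$. If $\kappa(D)=0$, the empty set is the
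required forest. Otherwise, let $e$ be an arc of some minimum
AT-obstruction set. A set $S\subseteq A(D-e)$ is an AT-obstruction set
of $D-e$ exactly when $S+e$ is one of $D$, so
$\kappa(D-e)=\kappa(D)-1$. By the induction hypothesis and
Lemma~\ref{lem:isolate}, $D-e$ has a minimum AT-obstruction forest $S$
that misses the tail of $e$. Then $S+e$ is a forest, and it is an
AT-obstruction set of $D$ of size $\kappa(D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loss}]
By Theorem~\ref{thm:forest} and Lemma~\ref{lem:isolate}, $D$ has a
minimum AT-obstruction forest $S$ that misses $r$. Root its trees so
that $r$ and $s$ are roots, and obtain $S'$ by directing each tree
towards its root. In $S'$ all out-degrees are at most $1$, and those of
$r$ and $s$ are $0$. Take $D'$ from Theorem~\ref{thm:reorient}, and let
$H=D'-S'$.
\end{proof}

\section{List-avoiding orientations}

The following criterion goes back to~\cite{ADEOS}, and appears in this
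form as \cite[Theorem~1.4]{BCMMW}. We recall the duality argument
of~\cite{BCMMW}, which is not affected by parallel edges. It uses one
case of the Combinatorial Nullstellensatz~\cite{Alon}: if a real
polynomial in $y_1,\dots,y_n$ has degree at most $n$ and its coefficient
of $y_1\cdots y_n$ is nonzero, then it is nonzero at some point of
$\{0,1\}^n$.

\begin{proposition}[\cite{ADEOS,BCMMW}]\label{prop:criterion}
Let $H$ be an AT-orientation of a spanning subgraph of $G$, and suppose
$|F(v)|\le d_H^+(v)$ for all $v$. Then some orientation of $G$ is
$F$-avoiding.
\end{proposition}

\begin{proof}
Enlarge the lists so that $|F(v)|=t_v$, where $t_v=d_H^+(v)$, and fix
any directions on the edges outside $H$. For $y\in\{0,1\}^{A(H)}$, keep
the arc $e$ of $H$ if $y_e=1$ and reverse it otherwise. The out-degree
of $v$ is then $c_v+\ell_v(y)$, where $c_v$ is a constant and $\ell_v$
is the sum of the $y_e$ over the arcs of $H$ leaving $v$ minus the sum
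over those entering $v$. We need a point of $\{0,1\}^{A(H)}$ at which
\[
 \prod_v\prod_{j\in F(v)}(c_v+\ell_v-j)
\]
is nonzero. This polynomial has degree at most $|A(H)|$, and its
coefficient of $Y=\prod_ey_e$ is $[Y]\prod_v\ell_v^{t_v}$. Exponentiating
the identity $\sum_vx_v\ell_v=\sum_ey_eP_e$ and taking the coefficient
of $x^HY$ gives
\[
 [Y]\prod_v\frac{\ell_v^{t_v}}{t_v!}=[x^H]P_H=\diff(H)\ne0,
\]
so the required point exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:avoid}]
The digraph $H$ of Corollary~\ref{cor:loss} satisfies the hypothesis of
Proposition~\ref{prop:criterion}.
\end{proof}

The other two applications in~\cite{DZ} are special cases of
Corollary~\ref{cor:avoid}, with the same choices of $D$ as there. An
orientation with $d_D^+(v)\ge\lfloor d_G(v)/2\rfloor$ for all $v$ shows
that lists with $|F(v)|\le\max\{0,d_G(v)/2-1\}$ can be avoided. If $G$
has an orientation of maximum out-degree at most $k$, then its reverse
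shows that it suffices to permit $\min\{d_G(v)+1,k+2\}$ of the
out-degrees $0,\dots,d_G(v)$ at each vertex $v$. This is the bound on
the list-orientation number conjectured by Abe and Ozeki
(see \cite[Corollary~6]{DZ}).

\section*{AI Declaration}

The new arguments and the text of this paper were produced by an AI
system.

\end{document}
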